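\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Closed fronts of progressing waves]
{Closed fronts of progressing waves\\ in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected, properly embedded hypersurface in $\R^n$ is the
front of a progressing wave of finite order if and only if all its nonzero
principal curvatures have even multiplicity. The same condition characterizes
the fronts on which a solution of the wave equation can be supported.
\end{abstract}

\maketitle

\section{Introduction}

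A pulse governed by the wave equation $\Box u=\partial_t^2u-\Delta u=0$ usually
leaves a wake behind its front. It is a classical problem to find the fronts for
which this can be avoided. Let $M$ be a connected smooth hypersurface in $\R^n$,
$n\geq2$, and let $s$ be the signed distance from $M$, defined on a tubular
neighborhood $\Omega$. We call $M$ the \emph{front of a progressing wave of
order $N$} if, for some choice of $\Omega$, there are smooth functions
$a_0,\dots,a_N$ on $\Omega$, with $a_N\not\equiv0$, such that
\begin{equation}\label{eqWave}
u(x,t)=\sum_{k=0}^N a_k(x)\,f^{(k)}\big(t-s(x)\big)
\end{equation}
solves the wave equation for every profile $f$. If $f$ has compact support,
such a wave is confined to a moving shell. For exponential profiles,
(\ref{eqWave}) says that the expansion of geometrical optics terminates and
gives an exact solution of the Helmholtz equation.

Progressing waves are treated at length by Courant and Hilbert
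\cite[Chapter VI]{CH62}. Hyperplanes are fronts of order zero. Round spheres
are fronts of order $(n-3)/2$ when $n$ is odd, which is a form of Huygens'
principle. Friedlander \cite{Fr47} settled the case $n=3$, $N=0$: the fronts
are pieces of cyclides of Dupin and of their degenerate forms; see also
\cite{Wa87}. For waves of higher order in one space dimension we refer to
\cite{BS94}. We know of no earlier description of the fronts of arbitrary order,
even for $n=3$.

A piece of a hypersurface may be a front although the whole hypersurface is not.
In polar coordinates on the plane, $r^{-1/2}\cos(\theta/2)f(t-r)$ is a
progressing wave. Thus arcs of circles are fronts, but the amplitude does not
close up along a full circle. In this paper we determine the fronts that are
closed subsets of $\R^n$, in all dimensions and without restriction on the order.

\begin{theorem}\label{thMain}
Let $M$ be a connected, properly embedded smooth hypersurface in $\R^n$,
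$n\geq2$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] for some tubular neighborhood $\Omega$ of $M$, there is a nonzero
distribution $u$ on $\Omega\times\R$ which satisfies $\Box u=0$ and is supported
in $\{t=s(x)\}$;
\item[(b)] $M$ is the front of a progressing wave of finite order;
\item[(c)] at each point of $M$, each nonzero principal curvature has even
multiplicity;
\item[(d)] $\Box^{\lfloor n/2\rfloor+1}f(t-s)=0$ for every profile $f$.
\end{enumerate}
\end{theorem}

No assumption is made on the number of distinct principal curvatures, which may
vary from point to point. Amplitudes and characteristic phases that depend on
time give no further fronts, because the profile $f=\delta$ leads back to (a).

\begin{corollary}\label{thCompact}
Let $M$ be a compact connected front of a progressing wave in $\R^n$. Then $n$
is odd, and
$$
u=\Box^{(n-3)/2}\big(\Delta s\cdot f(t-s)\big)
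$$
is a progressing wave of order $(n-3)/2$ with front $M$. Moreover, $M$ is real
analytic and taut, and its integral homology is free and vanishes in odd
degrees. If $n=3$, or if $M$ is a rational homology sphere, for instance if $M$
is convex, then $M$ is a round sphere.
\end{corollary}

There are many compact hypersurfaces with property (c). If $M$ has this property
and lies in the half-space $x_1>0$, then
$$
\{(y,x_2,\dots,x_n)\in\R^3\times\R^{n-1}:(|y|,x_2,\dots,x_n)\in M\}
$$
has it as well, since the rotation adds a principal curvature of multiplicity
two. Hence every odd dimension $n\geq5$ contains compact fronts that are not
spheres. Further examples are the stereographic images of isoparametric
hypersurfaces with even multiplicities. Cartan's hypersurfaces with three
principal curvatures give such fronts in $\R^7$, $\R^{13}$ and $\R^{25}$
(see \cite{CR15}). We do not attempt to list all hypersurfaces with property
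(c). For hypersurfaces that are not properly embedded we prove that (c) is
still sufficient, and we obtain necessary conditions, but not a complete
criterion.

Parity conditions are familiar from the theory of lacunas \cite{ABG70} and from
Huygens' principle on symmetric spaces with even root multiplicities
\cite{OS92}. Tubes around even-dimensional spheres also occur in Vassiliev's
work \cite{Va20} on algebraically integrable bodies. Our proof does not use
these results. We continue the amplitudes along the normal lines of $M$ and
examine them at the focal points. For a front, the poles that arise there force
the leading amplitude to be a finite sum of spherical harmonics on each
curvature surface, and the admissible degrees are integers only for even
multiplicity. Conversely, for even multiplicities the leading poles cancel,
and a rational function that has no poles and decays at infinity must vanish.

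Section \ref{scPrelim} contains the transport equations and some facts about
focal submanifolds. In Section \ref{scEven} we construct waves on hypersurfaces
with even multiplicities. In Section \ref{scFront} we show that fronts are
analytic and determine the multiplicities of their principal curvatures. The
two parts are combined in Section \ref{scProof}.

\section{Preliminaries}\label{scPrelim}

Let $\nu$ be a unit normal field on $M$ and $A=-d\nu$ the shape operator. We put
$$
J=\det(1-sA),\qquad B=(1-sA)^{-1}.
$$
The map $(p,s)\mapsto p+s\nu(p)$ is a local diffeomorphism on the subset
$\{J\neq0\}$ of $M\times\R$. The formulae below hold on all of this subset, also
beyond the first focal point. The symbols $\nabla$ and $\dv$ refer to $M$ and
are taken at fixed $s$. The Euclidean Laplacian is
$$
\Delta a=J^{-1}\big(\partial_s(J\partial_sa)+\dv(JB^2\nabla a)\big),
$$
and in particular $\Delta s=\partial_sJ/J$.

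For a polynomial $a=\sum a_k\tau^k$ whose coefficients are functions of $(p,s)$
we write $a[f]=\sum a_kf^{(k)}(t-s)$. If $a[f]$ vanishes for all smooth $f$, or
for $f=\delta$, or for the Heaviside function, then $a=0$. Since $s$ has
gradient of length one,
\begin{equation}\label{eqD}
\Box\, a[f]=(Da)[f],\qquad D=\tau(2\partial_s+\Delta s)-\Delta .
\end{equation}
Thus the progressing waves are the nonzero polynomials $a$ with $Da=0$. A direct
calculation gives
\begin{equation}\label{eqL}
J^{1/2}DJ^{-1/2}=2\tau\partial_s-L,
\end{equation}
where
$$
L=P-W,\qquad P=\partial_s^2+\dv B^2\nabla,\qquad W=J^{-1/2}P(J^{1/2}).
$$
Each coefficient of $D$ and of $L$ is a polynomial in $s$, with smooth
coefficients on $M$, divided by a power of $J$. In terms of
$\psi_k=J^{1/2}a_k$, the equation $Da=0$ for a polynomial of degree $N$ reads
\begin{equation}\label{eqTransport}
\partial_s\psi_N=0,\qquad 2\partial_s\psi_{k-1}=L\psi_k\quad(1\leq k\leq N),
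\qquad L\psi_0=0 .
\end{equation}

Let $\lambda$ be a nowhere vanishing principal curvature of constant
multiplicity $m$ on an open subset of $M$, and put $r=1/\lambda$. We denote by
$E$ its principal distribution, by $E^\perp$ the orthogonal complement of $E$ in
$TM$, and by $\Pi$ the orthogonal projection onto $E$. By the Codazzi equation,
$E$ is integrable, and $\lambda$ is constant along $E$ if $m\geq2$
(see \cite[Chapter 2]{CR15}). For the rest of this section we assume that
$\lambda$ is constant along $E$.

We equip $\R^n\times\R$ with the Lorentzian metric $|dx|^2-dt^2$ and define
$$
\ell=(\nu,1),\qquad \varphi(p)=\big(p+r(p)\nu(p),\,r(p)\big),\qquad
\zeta=\big((1-rA)|_{E^\perp}\big)^{-1}\nabla r .
$$
The first lemma is the standard description of a canal hypersurface.

\begin{lemma}\label{thFocal}
Locally, $\varphi$ is a submersion with kernel $E$ onto a spacelike submanifold
$F$ of codimension $m+2$, and $\ell(p)$ is a null normal vector of $F$ at
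$\varphi(p)$. For $y=(c,r)\in F$, the leaf $\varphi^{-1}(y)$ is an open part of
the round $m$-sphere
$$
S_y=\{c-r\omega:|\omega|=1,\ (\omega,1)\perp T_yF\},
$$
whose radius $1/\kappa$ is given by $\kappa^2r^2=1+|\zeta|^2$.
\end{lemma}

\begin{proof}
We have $\varphi_*X=((1-rA)X,0)+X(r)\ell$. This vector is orthogonal to $\ell$,
vanishes for $X\in E$, and has Lorentzian square $|(1-rA)X|^2$. This proves the
first assertion and shows that
$$
T_yF=\{(X,0)+\langle\zeta,X\rangle\ell:X\in E^\perp\}.
$$
Hence $(\omega,1)\perp T_yF$ if and only if $\omega-\nu$ lies in
$V=E\oplus\R(\nu-\zeta)$. The affine space $\nu+V$ meets the unit sphere in an
$m$-sphere. Its radius is the length $(1+|\zeta|^2)^{-1/2}$ of the projection of
$\nu$ onto $V$. Finally, $p=c-r\nu(p)\in S_y$ for $p\in\varphi^{-1}(y)$.
\end{proof}

We denote by $\Delta_E$ the Laplacian of the leaves of $E$, and put
$$
w=\big|\det\big((\lambda-A)|_{E^\perp}\big)\big|^{1/2},
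$$
with $w=1$ if $E=TM$. This is a smooth positive function.

\begin{lemma}\label{thCodazzi}
For every smooth function $Y$ we have
$$
\dv\big(\Pi\nabla(wY)\big)-Y\dv(\Pi\nabla w)=w\,\Delta_EY .
$$
\end{lemma}

\begin{proof}
Let $X$ be a section of $E$. At a given point, choose an orthonormal basis $e_j$
of $E^\perp$ with $Ae_j=\lambda_je_j$. Differentiating $AX=\lambda X$ and using
the Codazzi equation, we get
$$
(\lambda-\lambda_j)\langle\nabla_{e_j}X,e_j\rangle
=\langle(\nabla_{e_j}A)X,e_j\rangle=\langle(\nabla_XA)e_j,e_j\rangle .
$$
As $X(\lambda)=0$, it follows that
$\sum_j\langle\nabla_{e_j}X,e_j\rangle=-X(\log w^2)$. Therefore
$w^{-2}\dv(w^2X)$ is the divergence of $X$ on the leaves. The left side of the
asserted formula equals $w^{-1}\dv(w^2\Pi\nabla Y)$, and the lemma follows.
\end{proof}

\section{Hypersurfaces with even multiplicities}\label{scEven}

The results of this section are local. We first study distributions on a
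quadratic cone, which is the model for a front near a focal submanifold.

Let $\mu\geq1$ be an integer and let $q(z)=\sum\epsilon_\alpha z_\alpha^2$,
$\epsilon_\alpha=\pm1$, be a Lorentzian quadratic form on $\R^{2\mu+2}$. All
distributions are considered on $\{z\neq0\}$. By a \emph{layer} we mean a finite
sum $\sum c_i\delta^{(i)}(q)$ with smooth coefficients. A layer has \emph{order
at most $j$} if it can be written with $i\leq j$ only. In that case the
restriction of $c_j$ to the cone $\{q=0\}$ is well defined.

A polynomial is called harmonic if it is annihilated by
$\sum\epsilon_\alpha\partial_\alpha^2$. Let $\cH$ be the linear span of the layers
$$
H\delta^{(i)}(q),\qquad H\text{ harmonic and homogeneous of degree }l,
\qquad 0\leq i\leq l+\mu-1 .
$$

\begin{lemma}\label{thModule}
The space $\cH$ contains $\delta(q)$ and is invariant under all differential
operators with polynomial coefficients.
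\end{lemma}

\begin{proof}
The first assertion holds because $\mu\geq1$. For $H$ as above we have
$$
z_\alpha H=H'+\frac{\epsilon_\alpha}{2(l+\mu)}\,q\,\partial_\alpha H,
$$
where $H'$ is harmonic of degree $l+1$. Together with
$q\delta^{(i)}(q)=-i\delta^{(i-1)}(q)$ this gives
\begin{align*}
z_\alpha H\delta^{(i)}(q)&=H'\delta^{(i)}(q)
-\frac{i\epsilon_\alpha}{2(l+\mu)}(\partial_\alpha H)\delta^{(i-1)}(q),\\
\partial_\alpha\big(H\delta^{(i)}(q)\big)&=2\epsilon_\alpha H'\delta^{(i+1)}(q)
+\Big(1-\frac{i+1}{l+\mu}\Big)(\partial_\alpha H)\delta^{(i)}(q).
\end{align*}
Only the last term could lie outside $\cH$, and only for $i=l+\mu-1$. In that
case its coefficient is zero.
\end{proof}

\begin{lemma}\label{thCone}
Let $T$ be a linear differential operator with smooth coefficients near
$0\in\R^{2\mu+2}$. Let $\Gamma$ be an open subset of the cone minus its vertex,
contained in the domain of $T$ and invariant under $z\mapsto\theta z$ for
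$0<\theta\leq1$. Assume that $T\delta(q)$ has order at most $j$ near $\Gamma$,
and let $c_j$ be its coefficient of $\delta^{(j)}(q)$. Then
$$
c_j(\theta z)=O(\theta^{\,j+1-\mu})\qquad(\theta\to0)
$$
for every $z\in\Gamma$.
\end{lemma}

\begin{proof}
Near the ray through a given point of $\Gamma$ we take as coordinates $q$ and
$2\mu+1$ suitable linear functions $z'$. Every layer $v$ can then be written
uniquely as $\sum b_i(v)\delta^{(i)}(q)$, where the $b_i(v)$ depend only on $z'$.
We regard them as functions on the cone. If $v$ is homogeneous of degree $e$,
then $b_i(v)$ is homogeneous of degree $e+2i+2$.

Write $T=\sum p_\beta\partial^\beta$ and expand $p_\beta$ by Taylor's formula up
to degree $|\beta|+1$. By Lemma \ref{thModule},
$$
T\delta(q)=\sum_{e<0}v_e+R,
$$
where the sum is finite and $v_e\in\cH$ is homogeneous of degree $e$. The
remainder is $R=\sum\tilde p_\beta\partial^\beta\delta(q)$, where $\tilde p_\beta$
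vanishes to order $|\beta|+2$ at the origin. The functions
$\theta^{-|\beta|-2}\tilde p_\beta(\theta z)$ are locally bounded, with all their
derivatives in $z$, as $\theta\to0$. Hence
$b_i(R)(\theta z)=O(\theta^{2i+2})$.

For $i>j$ the hypothesis now gives
$$
\sum_{e<0}\theta^{e+2i+2}b_i(v_e)(z)=O(\theta^{2i+2}).
$$
So $b_i(v_e)$ vanishes on an open part of the cone for all $e<0$ and $i>j$.
Write $v_e=\sum H_i\delta^{(i)}(q)$, where $H_i$ is harmonic and homogeneous,
and is either zero or of degree at least $i+1-\mu$. Suppose that the largest
index $i$ with $H_i\neq0$ exceeds $j$. Then $H_i$ restricts to $b_i(v_e)$ on the
cone, and so vanishes on an open part of it. Since $q$ is irreducible, it divides
$H_i$. This is impossible for a nonzero harmonic polynomial.

Thus $b_j(v_e)$ is the restriction of $H_j$, which is $O(\theta^{j+1-\mu})$ along
the ray. The contribution of $R$ is $O(\theta^{2j+2})$, which is smaller.
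\end{proof}

We now turn to hypersurfaces. Let $n=2d+1$, and let $U$ be a connected open
subset of $M$ on which the distinct principal curvatures $\lambda_i$ vanish
nowhere and have constant even multiplicities $2\mu_i$. Then $J=Q^2$, where
$$
Q=\prod_i(1-s\lambda_i)^{\mu_i}
$$
is a polynomial of degree $d$ in $s$. By (\ref{eqL}),
\begin{equation}\label{eqPsi}
D^k1=\Psi_k/Q,\qquad \Psi_k=(2\tau\partial_s-L)^kQ .
\end{equation}
The coefficients of $\Psi_k$, as a polynomial in $\tau$, are rational functions
of $s$. Their poles can only lie at the points $s=1/\lambda_i$.

\begin{lemma}\label{thNoPole}
Assume that $\Psi_k=\sum_{i\leq j}\phi_i\tau^i$ on $U$. Then $\phi_j(p,\cdot)$ has
no poles for any $p\in U$.
\end{lemma}

\begin{proof}
Fix a point of $U$ and a principal curvature $\lambda=1/r$ of multiplicity
$2\mu$. We work near this point, with the focal submanifold $F$ of
Lemma \ref{thFocal}. An orthonormal frame of the normal bundle of $F$ gives
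coordinates $(y,z)\in F\times\R^{2\mu+2}$ near $F$. Let $q(z)$ be the Lorentzian
square of the normal vector $z$. The Lorentzian gradient of $q$ at $y+z$ is $2z$.

With $\rho=s-r(p)$ we have
$$
(p+s\nu(p),s)=\varphi(p)+\rho\,\ell(p).
$$
For $-\varepsilon<\rho<0$ these points form an open subset $\Gamma$ of
$\{q=0,\ z\neq0\}$, which is invariant under contractions of $z$. Near each point
of $\Gamma$, the pair $(p,s)$ is a coordinate system on $\R^n$, and $t-s$ is a
defining function of $\Gamma$. Along $\Gamma$ we have $\partial_tq=-2\rho>0$.
Consequently $\delta(t-s)=(\partial_tq)\delta(q)$, and
$$
\delta^{(j)}(t-s)=(-2\rho)^{j+1}\delta^{(j)}(q)
$$
modulo layers of lower order. By (\ref{eqD}) and (\ref{eqPsi}),
$$
\Box^k\big((\partial_tq)\delta(q)\big)=(\Psi_k/Q)[\delta]
$$
near $\Gamma$.

The left side is obtained from $\delta(q)$ by a differential operator whose
coefficients are smooth across $F$. Derivatives with respect to $y$ annihilate
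$\delta(q)$, so we can apply Lemma \ref{thCone} for each fixed $y$. It gives
$$
(-2\rho)^{j+1}\phi_j/Q=O(|\rho|^{j+1-\mu}).
$$
Since $Q=O(|\rho|^\mu)$, the rational function $\phi_j(p,\cdot)$ remains bounded
as $s$ increases to $r(p)$. It therefore has no pole there.
\end{proof}

To deal with vanishing principal curvatures we use the Kelvin transform for
powers of the wave operator (see \cite{JV77}). Let $\sigma=|x|^2-t^2$ and
$\iota(x,t)=(x,t)/\sigma$. If $2k=n+1$, then on $\{\sigma>0\}$ we have
\begin{equation}\label{eqKelvin}
\Box^k(v\circ\iota)=\sigma^{-2k}(\Box^kv)\circ\iota .
\end{equation}

\begin{proposition}\label{thEven}
Let $M$ be a hypersurface in $\R^n$ whose nonzero principal curvatures have even
multiplicity at every point. Then $D^{\lfloor n/2\rfloor+1}1=0$.
\end{proposition}

\begin{proof}
If $n$ is even, we replace $M$ by $M\times\R\subset\R^{n+1}$. This does not change
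$\lfloor n/2\rfloor$, nor the action of $D$ on functions that are independent of
the new variable. So we may assume that $n=2d+1$, and then all multiplicities are
even. The coefficients of $D^{d+1}1$ are smooth, and rational in $s$. It is
therefore enough to show that they vanish near each point $p$ of the dense open
subset of $M$ on which the multiplicities are locally constant.

Assume first that $\det A\neq0$ at $p$, and choose a neighborhood $U$ of $p$ as
above. Consider the degree at $s=\infty$ of rational functions whose denominators
are powers of $J$. Derivatives along $M$ do not raise this degree, whereas
$\partial_s$ and $B$ lower it by at least one. Hence $P$ and $L=P-Q^{-1}P(Q)$
lower it by at least two. As $Q$ has degree $d$, all coefficients of $\Psi_{d+1}$
tend to zero as $s\to\infty$. If $\Psi_{d+1}$ did not vanish identically on $U$,
its leading coefficient would have no poles by Lemma \ref{thNoPole}, and would
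thus be zero. Hence $\Psi_{d+1}=0$.

In the general case we choose the origin outside the finitely many curvature
spheres and hyperplanes of $M$ at $p$. Inversion in the unit sphere maps a
neighborhood of $p$ to a hypersurface $M'$ with the same multiplicities and with
invertible shape operator. Let $s'$ be the signed distance from $M'$. By the first
case, $\Box^{d+1}$ annihilates the characteristic function of $\{t>s'\}$. The
conformal map $\iota$ takes the null hypersurface $\{t=s\}$ to a null
hypersurface containing $M'\times\{0\}$. For a suitable orientation of $M'$, this
is $\{t=s'\}$. By (\ref{eqKelvin}), $\Box^{d+1}$ annihilates the characteristic
function of $\{t>s\}$ near $(p,0)$. By (\ref{eqD}) this means that $D^{d+1}1=0$
near $p$.
\end{proof}

\section{Principal curvatures of a front}\label{scFront}

We begin with a regularity result. The use of moments of a distribution
supported on a hypersurface is similar to Boman's argument \cite{Bo21} for the
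Radon transform. We also need a theorem of Malgrange
\cite[Chapter VI, Proposition 3.11]{Ma66}: a germ of a $k$-dimensional $C^\infty$
submanifold that is contained in a $k$-dimensional real analytic set is a germ
of a real analytic submanifold.

\begin{proposition}\label{thAnalytic}
Let $M$ be connected, and let $u\neq0$ be a distribution on $\Omega\times\R$ with
$\Box u=0$ and with support in $\{t=s(x)\}$. Then $M$ is real analytic, and
$u=a[\delta]$ for a polynomial $a=\sum_{k=0}^Na_k\tau^k$ with analytic
coefficients and $Da=0$. The restriction of $a_N$ to $M$ is nonzero on a dense set.
\end{proposition}

\begin{proof}
The support of $u$ is proper over $\Omega$, so the moments $u_j=\int t^ju\,dt$ are
distributions on $\Omega$. The wave equation gives
$$
\Delta u_0=\Delta u_1=0,\qquad \Delta u_j=j(j-1)u_{j-2}\quad(j\geq2).
$$
Thus all $u_j$ are polyharmonic, and hence analytic.

Over a relatively compact subset of $\Omega$ we can write
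$u=\sum_{k\leq N'}a_k\delta^{(k)}(t-s)$ with distributions $a_k$
\cite[Theorem 2.3.5]{Ho90}. They are given by
\begin{equation}\label{eqMoments}
a_k=\frac{(-1)^k}{k!}\int(t-s)^ku\,dt
=\frac{(-1)^k}{k!}\sum_{j=0}^k\binom{k}{j}(-s)^{k-j}u_j .
\end{equation}
As $u\neq0$, some $u_i$ is not identically zero. Since $\Omega$ is connected,
$u_i$ does not vanish on any open set. Multiplying $(t-s)^{N'+1}u=0$ by $t^i$ and
integrating, we obtain
$$
\sum_{j=0}^{N'+1}\binom{N'+1}{j}(-s)^{N'+1-j}u_{i+j}=0 .
$$
So the graph of $s$ lies locally in the zero set of a nonzero analytic function.
By Malgrange's theorem, $s$ is analytic, and so is $M=\{s=0\}$.

By (\ref{eqMoments}) the $a_k$ are analytic on $\Omega$. Only finitely many of them
are nonzero on a given small ball, and hence on $\Omega$. Let $a_N$ be the last
nonzero one. We have $Da=0$ by (\ref{eqD}). By (\ref{eqTransport}), $J^{1/2}a_N$
is independent of $s$. Therefore the analytic function $a_N|_M$ is not identically
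zero.
\end{proof}

From now on $a$ is as in Proposition \ref{thAnalytic}, and
$\psi=a_N|_M=\psi_N$.

\begin{proposition}\label{thPoles}
Let $\lambda=1/r$ be a nowhere vanishing principal curvature of constant
multiplicity $m$ on an open subset of $M$. Then $\lambda$ is constant along $E$,
and on each leaf of $E$ we have
\begin{equation}\label{eqSphere}
\prod_{k=0}^N\bigg(\Delta_E+\kappa^2\Big(k(k+1)-\frac{m(m-2)}{4}\Big)\bigg)
\frac{\psi}{w}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We work near a point of $M$. The zeros of $J(p,\cdot)$ are real and stay away from
the origin. So the coefficients of $L$ are holomorphic in $s$ on the union of the
upper half-plane and a small disc around $0$. This domain is simply connected.
Integrating (\ref{eqTransport}) successively from $s=0$, we extend the $\psi_k$ to
it, smoothly in $p$ and holomorphically in $s$. All equations in
(\ref{eqTransport}) remain valid.

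Put $\rho=s-r(p)$, with $\operatorname{Im}\rho>0$. For real $e$, let $\cO^e$ be the
space of finite sums
$$
\rho^{-e}\sum_i h_i(p,\rho)(\log\rho)^i,
$$
where the $h_i$ are smooth, and holomorphic in $\rho$ near $0$. We will use two
properties of these spaces. For an integer $e\geq1$, every smooth primitive with
respect to $s$ of an element of $\cO^e$ lies in $\cO^{e-1}$. Moreover,
$h(p)\rho^{-e}\in\cO^{e-1}$ only if $h=0$.

In the variables $(p,\rho)$, differentiation in the direction $X$ at fixed $s$
becomes $X-X(r)\partial_\rho$. Furthermore,
$$
B^2=r^2\rho^{-2}\Pi+B^2(1-\Pi),\qquad J^{1/2}=\rho^{m/2}h(p,\rho).
$$
Here $B^2(1-\Pi)$ and $h$ are holomorphic at $\rho=0$. The function $h(p,0)$ is the
product of $w$ and a nonvanishing function of $r$.

\medskip
{\it Step 1: $\lambda$ is constant along $E$.} We only have to consider $m=1$. Let
$X$ be a unit section of $E$ and put $\beta=rX(r)$. The operator $P$ maps $\cO^e$
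to $\cO^{e+4}$, and its most singular part is
$\beta^2\partial_\rho\rho^{-2}\partial_\rho$. Thus, for a function $g$ on $M$,
$$
P(g\rho^{-e})\equiv\beta^2e(e+3)g\rho^{-e-4}\mod\cO^{e+3}.
$$
The case $e=-1/2$ gives $W\equiv-\frac54\beta^2\rho^{-4}$ modulo $\cO^3$. Hence
$$
L(g\rho^{-e})\equiv\beta^2\big(e+\tfrac12\big)\big(e+\tfrac52\big)g\rho^{-e-4}
\mod\cO^{e+3}.
$$
By induction, (\ref{eqTransport}) yields
$\psi_{N-k}\equiv C_k\beta^{2k}\psi\rho^{-3k}$ modulo $\cO^{3k-1}$, where
$$
C_0=1,\qquad
C_{k+1}=-\frac{(3k+\frac12)(3k+\frac52)}{6(k+1)}\,C_k\neq0 .
$$
The equation $L\psi_0=0$ therefore implies $\beta^{2N+2}\psi=0$. Since $\psi$ is
nonzero on a dense set, $\beta=0$.

\medskip
{\it Step 2: The equation on the leaves.} Now $m$ is arbitrary and
$\Pi\nabla r=0$. Consequently $P$ maps $\cO^e$ to $\cO^{e+2}$. The most singular
part of $\partial_s^2+\dv B^2(1-\Pi)\nabla$ is $(1+|\zeta|^2)\partial_\rho^2$.
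By Lemma \ref{thFocal} we obtain
$$
P(g\rho^{-e})\equiv r^2\big(\dv(\Pi\nabla g)+\kappa^2e(e+1)g\big)\rho^{-e-2}
\mod\cO^{e+1}.
$$
The case $e=-m/2$ gives
$$
W\equiv r^2\Big(w^{-1}\dv(\Pi\nabla w)+\kappa^2\frac{m(m-2)}{4}\Big)\rho^{-2}
\mod\cO^1 .
$$
Denote by $\Lambda_k$ the factor with index $k$ in (\ref{eqSphere}).
Lemma \ref{thCodazzi} then shows that
$$
L(wY\rho^{-k})\equiv r^2w\,(\Lambda_kY)\rho^{-k-2}\mod\cO^{k+1}.
$$
By induction, (\ref{eqTransport}) yields $\psi_{N-k}\equiv wY_k\rho^{-k}$ modulo
$\cO^{k-1}$, where
$$
Y_0=\frac{\psi}{w},\qquad Y_{k+1}=-\frac{r^2}{2(k+1)}\Lambda_kY_k .
$$
Finally, $L\psi_0=0$ implies $\Lambda_NY_N=0$. As $r$ and $\kappa$ are constant on
the leaves, this is (\ref{eqSphere}).
\end{proof}

Equation (\ref{eqSphere}) has local solutions for every $m$. To obtain a
restriction on $m$ we must know that the leaves are entire spheres, even where
they meet points at which other principal curvatures coincide.

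\begin{lemma}\label{thComplete}
Let $M$ be analytic and properly embedded. Let $\lambda=1/r$, $m$ and $F$ be as in
Lemma \ref{thFocal}, with $F$ connected. Then $S_y\subset M$ for every $y\in F$.
Near each point of $S_y$ there is a nowhere vanishing principal curvature of
constant multiplicity $m$ which equals $1/r(y)$ on $S_y$ and has $S_y$ as a local
leaf.
\end{lemma}

\begin{proof}
The submanifold $F$ is analytic. We write $y=(c(y),r(y))$ and consider
$$
\Sigma=\{(y,\omega)\in F\times S^{n-1}:(\omega,1)\perp T_yF\},\qquad
G(y,\omega)=c(y)-r(y)\omega .
$$
Then $\Sigma$ is a connected analytic manifold of dimension $n-1$, and $G$ is
analytic. The map $p\mapsto(\varphi(p),\nu(p))$ is a right inverse of $G$, and
hence an open map into $\Sigma$. On its image, $G$ takes values in $M$ and
$\nu\circ G=\omega$. Since $M$ is a closed analytic submanifold, both properties
extend to all of $\Sigma$.

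Differentiating $c=G+r\,\nu\circ G$ gives
$$
dc=(1-rA)\,dG+(dr)\,\omega .
$$
Let $X$ be a tangent vector of $\Sigma$ with $(1-rA)\,dG(X)=0$. Then
$dy(X)=dr(X)(\omega,1)$ is null and tangent to the spacelike submanifold $F$, so
$dy(X)=0$. Conversely, $dy(X)=0$ implies $(1-rA)\,dG(X)=0$. On each fiber of
$\Sigma\to F$ the map $G$ is a similarity onto $S_y$. It follows that $G$ is a
local diffeomorphism into $M$, and that the kernel of $1-rA$ is exactly the
tangent space of $S_y$.
\end{proof}

Let $M_0$ be the dense open subset of $M$ on which the rank of $A$ and the number
of distinct principal curvatures are locally constant. On $M_0$ the
multiplicities are locally constant. The outcome of this section is the
following theorem.

\begin{theorem}\label{thParity}
Let $M$ be connected and properly embedded, and let $u=a[\delta]$ be a nonzero
solution of order $N$ as in Proposition \ref{thAnalytic}. Then the multiplicity
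$m$ of each nonzero principal curvature on $M_0$ is even and satisfies
$m\leq2N+2$.
\end{theorem}

\begin{proof}
It suffices to consider a point $p\in M_0$ with $\psi(p)\neq0$. By
Proposition \ref{thPoles}, the principal curvature in question is constant along
its distribution. By Lemma \ref{thComplete}, its leaf through $p$ extends to a
round $m$-sphere $S_y\subset M$ of radius $1/\kappa$, and
Proposition \ref{thPoles} applies near every point of this sphere. So $\psi/w$ is
a smooth nonzero solution of (\ref{eqSphere}) on all of $S_y$.

The eigenvalues of $\Delta_E$ on $S_y$ are $-\kappa^2l(l+m-1)$ with integers
$l\geq0$. Hence there are integers $l\geq0$ and $0\leq k\leq N$ such that
$$
k(k+1)=l(l+m-1)+\frac{m(m-2)}{4}
=\Big(l+\frac m2-1\Big)\Big(l+\frac m2\Big).
$$
The roots of this quadratic equation in $k$ are $l+m/2-1$ and $-l-m/2$, and the
second one is negative. Thus $m=2(k-l+1)$, which proves both assertions.
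\end{proof}

\section{Proof of Theorem \ref{thMain}}\label{scProof}

Assume (a). By Proposition \ref{thAnalytic} and Theorem \ref{thParity}, the
nonzero principal curvatures have even multiplicity on $M_0$. Let $\lambda$ be a
nonzero principal curvature at an arbitrary point of $M$. Its multiplicity is the
sum of the multiplicities of the principal curvatures close to $\lambda$ at a
nearby point of $M_0$, and is therefore even. This proves (c).

By Proposition \ref{thEven} and (\ref{eqD}), (c) implies (d).

Assume (d), that is, $D^{\lfloor n/2\rfloor+1}1=0$. Let $k\geq0$ be the largest
integer with $D^k1\neq0$, and put $a=D^k1$. Then $Da=0$, so $a[f]$ is a
progressing wave with front $M$. This proves (b).

Finally, (b) implies (a) by taking $f=\delta$. The proof of
Theorem \ref{thMain} is complete.

\begin{proof}[Proof of Corollary \ref{thCompact}]
A compact hypersurface has a point at which no principal curvature vanishes. By
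(c), the dimension $n-1=2d$ is even. Since $D1=\tau\Delta s$ and $D^{d+1}1=0$, the
polynomial $a=D^{d-1}(\Delta s)$ satisfies $Da=0$. By (\ref{eqL}), its coefficient
of $\tau^{d-1}$ is $J^{-1/2}(2\partial_s)^dJ^{1/2}$. Here $J^{1/2}$ is a
polynomial of degree at most $d$ in $s$, and the square of its coefficient of
$s^d$ is $\det A$. So on $M$ this coefficient of $a$ equals
$\pm2^dd!\sqrt{\det A}$, which is not identically zero. Thus
$a[f]=\Box^{d-1}(\Delta s\cdot f(t-s))$ is a progressing wave of order
$d-1=(n-3)/2$.

The hypersurface $M$ is analytic by Proposition \ref{thAnalytic}. Consider the
squared distance from a point $p+s\nu(p)$, as a function on $M$. Its index at the
critical point $p$ is the number of principal curvatures $\lambda$ with
$s\lambda>1$, counted with multiplicity. This number is even by (c). Hence every
nondegenerate distance function gives $M$ the homotopy type of a cell complex
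with cells of even dimension only, one for each critical point. It follows that
$M$ is taut and has free homology concentrated in even degrees.

If $M$ is a rational homology sphere, every nondegenerate distance function
therefore has exactly two critical points. By a theorem of Nomizu and
Rodr\'{\i}guez \cite{NR72}, a compact connected hypersurface with this property is
a round sphere. If $n=3$, then (c) says that $M$ is totally umbilical, and again
$M$ is a round sphere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG70}
M.\ F.\ Atiyah, R.\ Bott, L.\ G{\aa}rding: Lacunas for hyperbolic differential
operators with constant coefficients I, {\it Acta Math.} {\bf 124} (1970),
109--189.

\bibitem{Bo21}
J.\ Boman: A hypersurface containing the support of a Radon transform must be an
ellipsoid. I: The symmetric case, {\it J.\ Geom.\ Anal.} {\bf 31} (2021),
2726--2741.

\bibitem{BS94}
L.\ Bombelli, S.\ Sonego: Relationships between various characterisations of wave
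tails, arXiv:math-ph/0002026.

\bibitem{CR15}
T.\ E.\ Cecil, P.\ J.\ Ryan: {\it Geometry of hypersurfaces}, Springer Monographs
in Mathematics, Springer, New York, 2015.

\bibitem{CH62}
R.\ Courant, D.\ Hilbert: {\it Methods of mathematical physics, Vol.\ II},
Interscience, New York, 1962.

\bibitem{Fr47}
F.\ G.\ Friedlander: Simple progressive solutions of the wave equation,
{\it Proc.\ Cambridge Philos.\ Soc.} {\bf 43} (1947), 360--373.

\bibitem{Ho90}
L.\ H\"ormander: {\it The analysis of linear partial differential operators I},
second edition, Springer, Berlin, 1990.

\bibitem{JV77}
H.\ P.\ Jakobsen, M.\ Vergne: Wave and Dirac operators, and representations of the
conformal group, {\it J.\ Funct.\ Anal.} {\bf 24} (1977), 52--106.

\bibitem{Ma66}
B.\ Malgrange: {\it Ideals of differentiable functions}, Oxford University Press,
London, 1966.

\bibitem{NR72}
K.\ Nomizu, L.\ Rodr\'{\i}guez: Umbilical submanifolds and Morse functions,
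{\it Nagoya Math.\ J.} {\bf 48} (1972), 197--201.

\bibitem{OS92}
G.\ \'Olafsson, H.\ Schlichtkrull: Wave propagation on Riemannian symmetric
spaces, {\it J.\ Funct.\ Anal.} {\bf 107} (1992), 270--278.

\bibitem{Va20}
V.\ A.\ Vassiliev: Integrable bodies in odd-dimensional spaces, arXiv:2003.04665.

\bibitem{Wa87}
R.\ S.\ Ward: Progressing waves in flat spacetime and in plane-wave spacetimes,
{\it Classical Quantum Gravity} {\bf 4} (1987), 775--778.

\end{thebibliography}
\end{document}
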